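\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Burgers equation with arbitrary initial fields]{The viscous Burgers equation on metric graphs and fractals: arbitrary initial fields, optimal bounds and strong approximation}
\author{Claude}
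\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the vector Burgers equation of Hinz and Meinert on compact spaces with a local resistance form. Existence and uniqueness were known for initial conditions that are gradients. We prove them for all square integrable vector fields, and we show that each solution converges exponentially fast to a stationary field determined by its divergence free part. On the Sierpinski gasket we find the optimal a priori bound for every volume measure. For the Hausdorff measure it grows with exponent $\log 5/\log 4$ in the gradient part of the initial condition and with exponent $\log 5/\log(5/3)$ in its divergence free part. On p.c.f.\ self-similar sets we prove that metric graph approximations converge in norm, uniformly for all times.
\tableofcontents
\end{abstract}
\maketitle

\section{Introduction}

This article is concerned with the Cauchy problem
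\begin{equation}\label{E:Burgers}
\begin{cases}
u_t(t)=-\partial\partial^\ast u(t)-\frac12\partial\langle u,u\rangle(t),\quad t>0,\\
u(0)=u_0
\end{cases}
\end{equation}
on metric graphs, fractals and other compact spaces with a local resistance form. Here $\partial$ is the gradient of the first order calculus for Dirichlet forms, \cite{CS03,HRT13,IRT12}, and $u$ takes values in the Hilbert space $\cH$ of square integrable vector fields, whose norm we denote by $\|\cdot\|$. We solve (\ref{E:Burgers}) for all $u_0\in\cH$, determine how large solutions on the Sierpinski gasket can become, and approximate solutions in norm by solutions on metric graphs.

Problem (\ref{E:Burgers}) was introduced by Hinz and Meinert, \cite{HM}. Every initial condition splits as $u_0=\partial h_0+\eta_0$ with $\partial^\ast\eta_0=0$, and they observed that $\eta_0$ is conserved. For $\eta_0=0$ they used the Cole-Hopf transform to prove existence and uniqueness, \cite[Theorems 2.2 and 3.2]{HM}, continuous dependence and the bound $\|u(t)\|\leq c_1\|u_0\|e^{c_2\|u_0\|}$, \cite[Corollary 3.1]{HM}, and the weak convergence, at fixed times, of linearized solutions on approximating metric graphs, \cite[Theorem 4.2]{HM}. These numbers refer to the first arXiv version; the journal version extends the setting to local resistance forms and p.c.f.\ self-similar sets. The condition $\eta_0=0$ is a restriction whenever the space has a cycle, and on the gasket it defines a subspace of infinite codimension. To our knowledge the case $\eta_0\neq0$ has remained open. The scalar equation studied by Liu and Qian, \cite{LQ19}, is a different model.

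Our first result, Theorem \ref{T:main}, removes this restriction. For every $u_0\in\cH$ and every finite measure with full support there is a unique global solution, namely
\[u(t)=u_0-2\partial\log T_t^{u_0}\one,\]
where $(T^a_t)_{t\geq0}$ is the heat semigroup twisted by the field $a$. In Theorem \ref{T:stationary} we show that the dependence on $u_0$ is locally Lipschitz, uniformly in time, and that each class $\eta_0+\im\partial$ contains exactly one stationary field, which attracts all solutions in this class at an exponential rate.

We then ask for the true size of solutions. On an interval with Lebesgue measure $\|u(t)\|$ does not increase. On the gasket with its Hausdorff measure the answer is
\begin{equation}\label{E:introsharp}
\sup_{\|\partial h_0\|\leq A,\ \|\eta_0\|\leq B}\ \sup_{t\geq0}\|u(t)\|\ \asymp\ A+A^{\frac{\log5}{\log4}}+B+B^{\frac{\log5}{\log(5/3)}},\qquad A,B\geq0,
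\end{equation}
see Theorem \ref{T:sharp}. So the exponential bound can be replaced by a polynomial one, but not by a linear one, even for gradients. Theorem \ref{T:allmeasures} gives the optimal bound in terms of $\|u_0\|$ for an arbitrary measure on the gasket. Finally, Theorem \ref{T:approx} shows that on p.c.f.\ self-similar sets the metric graph approximations converge in norm, for all initial fields, without linearization and uniformly on $[0,+\infty)$. We do not obtain a rate in this last result.

Several of our tools have predecessors. It is well known that the Cole-Hopf transform turns a viscous Hamilton-Jacobi equation with a closed one-form into a twisted heat equation, see \cite{An04} for the smooth case and \cite{Be20} for metric measure spaces with a carr\'e du champ. For long time behaviour in periodic Euclidean settings see \cite{Si91,KZZ21}. In our situation $\langle a,a\rangle$ is only a measure, in general singular with respect to the volume. That such terms are small form perturbations on resistance spaces goes back to Hinz and Rogers, \cite{HR16}. Linear equations with first order terms and their graph approximations were studied in \cite{HM22} and \cite{It26}. The upper bound in (\ref{E:introsharp}) rests on an analog of Hamilton's estimate for the logarithmic time derivative of positive solutions, \cite{Ha93}. No Bochner identity is available on the gasket, and we prove this estimate by summing entropy increments over short time steps.

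Section \ref{S:general} treats well-posedness and long time behaviour, Section \ref{S:SG} the optimal bounds and Section \ref{S:approx} the approximation. The estimates for twisted heat kernels, including the one of Hamilton type, are proved in an appendix.

We write $\cE(f):=\cE(f,f)$ and $\osc f:=\sup f-\inf f$. The letters $c$ and $C$ denote positive constants that may change from line to line, and $\asymp$ means that a quotient lies between two such constants.

\section{Heat and Burgers equations on resistance spaces}\label{S:general}

\subsection{Preliminaries on resistance forms}
Let $(\cE,\cF)$ be a local resistance form on a set $X$, \cite{Ki01,Ki12}, such that $X$ is compact in the resistance metric $R$, with diameter $D$. Examples are compact connected metric graphs and connected p.c.f.\ self-similar sets with a regular harmonic structure. Let $\mu$ be a Borel probability measure on $X$ with full support; a different total mass only rescales time. Then $(\cE,\cF)$ is a strongly local regular Dirichlet form on $L^2=L^2(X,\mu)$, \cite[Theorem 9.4]{Ki12}. We write $(\cdot,\cdot)$ for the scalar product in $L^2$. By compactness
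\[\omega(\rho):=\inf_{x\in X}\mu(\{y:R(x,y)<\rho\})\]
is positive for all $\rho>0$. From $|f(x)-f(y)|^2\leq R(x,y)\cE(f)$ we obtain
\begin{equation}\label{E:sup}
(\osc f)^2\leq D\,\cE(f)\quad\text{and}\quad\|f\|_{\sup}^2\leq2\rho\,\cE(f)+2\,\omega(\rho)^{-1}\|f\|_{L^2}^2,\quad f\in\cF,
\end{equation}
the second estimate by averaging over a ball. In an equivalent norm $\cF$ is a Banach algebra, so that $f\mapsto e^f$ and, for strictly positive $f$, also $f\mapsto\log f$ are smooth maps into $\cF$.

We recall the first order calculus from \cite{CS03,HRT13,HM22}. Let $\nu_{f,g}$ denote the mutual energy measures, normalized by $\nu_f(X)=\cE(f)$. The space $\cH$ is the closed span of the fields $g\partial f$ with $f,g\in\cF$, and
\[\langle g_1\partial f_1,g_2\partial f_2\rangle=\int_Xg_1g_2\,d\nu_{f_1,f_2}.\]
Multiplication by a real bounded Borel function $g$ is a self-adjoint operator on $\cH$ of norm at most $\|g\|_{\sup}$, nonnegative if $g\geq0$. The Leibniz rule holds, and so does the chain rule $\partial F(f)=F'(f)\partial f$ for $F\in C^1$. If $\partial^\ast$ denotes the adjoint of $\partial:\cF\subset L^2\to\cH$, then $\cH=\im\partial\oplus\ker\partial^\ast$.

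\subsection{Vector Burgers equation}
The vector Laplacian $\vec\cL=-\partial\partial^\ast$ has the domain $\mathcal{D}(\vec\cL)=\{v\in\mathcal{D}(\partial^\ast):\partial^\ast v\in\cF\}$. We keep the notion of solution from \cite{HM}.

\begin{definition}
A solution to (\ref{E:Burgers}) is a function $u\in C([0,+\infty),\cH)\cap C^1((0,+\infty),\cH)$ with $u(0)=u_0$ and
\begin{equation}\label{E:weak}
\langle u_t(t),v\rangle=-\langle u(t),\partial\partial^\ast v\rangle-\tfrac12\langle(\partial^\ast v)u(t),u(t)\rangle,\quad v\in\mathcal{D}(\vec\cL),\ t>0.
\end{equation}
\end{definition}

Every $\varphi\in\cF$ with mean zero occurs as $\partial^\ast v$ in (\ref{E:weak}). Indeed, by (\ref{E:sup}) and the Riesz theorem there is some $k\in\cF$ with $\cE(k,\cdot)=(\varphi,\cdot)$, and we can take $v=\partial k$.

\subsection{Twisted heat semigroups}
For $a\in\cH$ we consider the form
\[Q_a(f,g):=\big\langle\partial f-\tfrac12fa,\ \partial g+\tfrac12ga\big\rangle,\quad f,g\in\cF.\]
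For real functions $Q_a(f,g)=Q_{-a}(g,f)$. When working with resolvents we extend all forms sesquilinearly.

Let $\cC$ be the upward oriented boundary of $\Sigma:=\{\zeta\in\mathbb{C}:|\zeta|\geq1,\ |\arg\zeta|\leq3\pi/4\}$. We fix the absolute constants $C_0:=\frac4\pi\int_\cC|e^\zeta||d\zeta|$ and $\delta:=\min\{\frac1{16},\frac1{2C_0}\}$, and for $M>0$ we set
\[\Lambda(M):=\frac{1}{\rho\,\omega(\rho)},\quad\text{where}\quad\rho:=\frac{\delta^2}{2M^2}.\]
In this subsection we assume that $\|a\|\leq M$ and $\Lambda\geq\Lambda(M)$. Writing $\|f\|_\lambda^2:=\cE(f)+\lambda\|f\|_{L^2}^2$, we see from (\ref{E:sup}) that
\begin{equation}\label{E:small}
M\|f\|_{\sup}\leq\delta\|f\|_\lambda,\quad\lambda\geq\Lambda,
\end{equation}
and therefore $|Q_a(f,g)-\cE(f,g)|\leq2\delta\|f\|_\lambda\|g\|_\lambda$. Since $\cos(3\pi/8)-2\delta\geq\frac14$, it follows that
\begin{equation}\label{E:coercive}
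|z(f,f)+Q_a(f,f)|\geq\tfrac14\|f\|_{|z|}^2,\quad z\in\Lambda\Sigma.
\end{equation}
By the Lax-Milgram lemma, for $z\in\Lambda\Sigma$ and any antilinear functional $l$ with $|l(g)|\leq\beta\|g\|_{|z|}$ the problem
\begin{equation}\label{E:LM}
z(y,g)+Q_a(y,g)=l(g),\quad g\in\cF,
\end{equation}
has a unique solution $y\in\cF$, and $\|y\|_{|z|}\leq4\beta$. The form $Q_a$ is closed and sectorial, so its generator $\cL_a$ generates an analytic $C_0$-semigroup $(T_t^a)_{t\geq0}$ on $L^2$, \cite[Chapters VI and IX]{Ka80}. For $0<t\leq1/\Lambda$ we have
\begin{equation}\label{E:contour}
T_t^af=\frac1{2\pi it}\int_\cC e^\zeta(\zeta/t-\cL_a)^{-1}f\,d\zeta,\qquad\|T_t^af\|_{1/t}\leq C_0t^{-1/2}\|f\|_{L^2}.
\end{equation}
In particular, $w(t)=T_t^af$ is a smooth function from $(0,+\infty)$ into $\cF$, and
\begin{equation}\label{E:heat}
(w_t,g)+Q_a(w,g)=0,\quad g\in\cF,\ t>0.
\end{equation}
The usual heat semigroup is $P_t:=T_t^0$.

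\begin{lemma}\label{L:comparison}
Suppose $w\in C([0,+\infty),L^2)\cap C^1((0,+\infty),\cF)$ satisfies $w(0)\geq0$ and $(w_t,g)+Q_a(w,g)\geq0$ for all nonnegative $g\in\cF$. Then $w\geq0$. In particular, $T_t^a$ preserves positivity, and in this class solutions to (\ref{E:heat}) are determined by their initial values.
\end{lemma}

\begin{proof}
The chain rule gives $2w^+\partial w=\partial((w^+)^2)=2w^+\partial w^+$. Hence $w^+\partial w^-=0$, and similarly $w^-\partial w^+=0$, so that $Q_a(w^+,w^-)=\cE(w^+,w^-)\leq0$. Testing with $w^-$ we find
\[\tfrac12\tfrac{d}{dt}\|w^-\|_{L^2}^2\leq Q_a(w,w^-)\leq-Q_a(w^-,w^-)\leq\Lambda\|w^-\|_{L^2}^2,\]
and Gronwall's lemma applies.
\end{proof}

\begin{lemma}\label{L:short}
The function $w^a(t):=T_t^a\one$ belongs to $C([0,+\infty),\cF)$ and has the following properties.
\begin{enumerate}
\item[(i)] For $0<t\leq1/\Lambda$ we have $\|w^a-\one\|_{1/t}+t\|w^a_t\|_{1/t}\leq C_0M$ and $|w^a-1|+t|w_t^a|\leq\frac12$.
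\item[(ii)] If also $\|b\|\leq M$, then $\|w^a-w^b\|_{1/t}\leq C_0\|a-b\|$ for $0<t\leq1/\Lambda$.
\item[(iii)] For $t\geq1/\Lambda$ we have $|w_t^a|\leq\Lambda w^a$. For all $t\geq0$ we have $w^a>0$ and $|\log w^a|\leq1+\Lambda t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y^a(z)$ solve (\ref{E:LM}) with $l=-Q_a(\one,\cdot)$. By (\ref{E:small}) we have $|Q_a(\one,g)|\leq M\|g\|_{|z|}$, so that $\|y^a(z)\|_{|z|}\leq4M$. Since $(z-\cL_a)^{-1}\one=(\one+y^a(z))/z$,
\begin{equation}\label{E:wrep}
w^a(t)=\one+\frac1{2\pi i}\int_\cC e^\zeta y^a(\zeta/t)\frac{d\zeta}\zeta,\qquad tw_t^a(t)=\frac1{2\pi i}\int_\cC e^\zeta y^a(\zeta/t)\,d\zeta.
\end{equation}
Together with (\ref{E:small}) this proves (i). As $|z|\to\infty$, the functions $y^a(z)$ stay bounded in $\cF$ and tend to zero in $L^2$, hence weakly in $\cF$. By (\ref{E:coercive}), $\|y^a(z)\|_{|z|}^2\leq4|Q_a(\one,y^a(z))|\to0$, and dominated convergence in (\ref{E:wrep}) gives the continuity at $t=0$.

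The difference $y^a-y^b$ solves (\ref{E:LM}) with
\[l(g)=(Q_b-Q_a)(F,g)=\tfrac12\langle\partial F,g(b-a)\rangle-\tfrac12\langle F(b-a),\partial g\rangle-\tfrac14\langle F(b-a),g(a+b)\rangle,\]
where $F:=\one+y^b$. As $\|\partial F\|\leq4M$ and $\|F\|_{\sup}\leq\frac54$, estimate (\ref{E:small}) yields $|l(g)|\leq\|a-b\|\|g\|_{|z|}$. This proves (ii).

By (i) the functions $\Lambda w^a\pm w_t^a$ are nonnegative at $t=1/\Lambda$. They solve (\ref{E:heat}), so they remain nonnegative, and (iii) follows.
\end{proof}

\subsection{Burgers equation via Cole-Hopf}
Suppose $w\in C^1((0,+\infty),\cF)$ is strictly positive, and set
\begin{equation}\label{E:CH}
u:=a-2\partial\log w,\qquad q:=w_t/w.
\end{equation}
For $g=\varphi/w$ we have $\partial w-\frac12wa=-\frac12wu$ and $w(\partial g+\frac12ga)=\partial\varphi+\frac12\varphi u$. Consequently
\begin{equation}\label{E:transform}
(w_t,g)+Q_a(w,g)=(q,\varphi)-\tfrac12\langle u,\partial\varphi\rangle-\tfrac14\langle\varphi u,u\rangle,
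\end{equation}
and $w$ solves (\ref{E:heat}) if and only if
\begin{equation}\label{E:KPZ}
(q,\varphi)=\tfrac12\langle u,\partial\varphi\rangle+\tfrac14\langle\varphi u,u\rangle,\quad\varphi\in\cF.
\end{equation}
In this case the choices $\varphi=\one$ and $\varphi=\chi^2$, the latter combined with Young's inequality, give
\begin{equation}\label{E:energy}
\|u\|^2=4\int_Xq\,d\mu\qquad\text{and}\qquad\|\chi u\|^2\leq8\,(q,\chi^2)+16\,\cE(\chi),\quad\chi\in\cF.
\end{equation}

\begin{theorem}\label{T:main}
For every $u_0\in\cH$ problem (\ref{E:Burgers}) has a unique solution $u(t)=:S_tu_0$. Whenever $u_0=a-2\partial f$ with $a\in\cH$ and $f\in\cF$, it is given by
\begin{equation}\label{E:formula}
S_tu_0=a-2\partial\log T_t^ae^f.
\end{equation}
There are absolute constants $c$ and $C$ such that for all $a,b\in\cH$ of norm at most $M$,
\begin{align}
\sup_{t\geq0}\|S_ta\|^2&\leq\frac{CM^2}{\omega(cM^{-2})},\label{E:apriori}\\
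\|S_ta-S_tb\|&\leq C\|a-b\|,\qquad0\leq t\leq1/\Lambda(M).\label{E:Lip}
\end{align}
\end{theorem}

\begin{proof}
For existence we use (\ref{E:CH}) with $a=u_0$ and $w=w^a$. By Lemma \ref{L:short} the function $u$ has the required regularity and $u(0)=u_0$. Since $u_t=-2\partial q$, identity (\ref{E:KPZ}) with $\varphi=\partial^\ast v$ is (\ref{E:weak}).

Now let $u$ be any solution, and let $u_0=a-2\partial f$. Testing (\ref{E:weak}) with $v\in\ker\partial^\ast$ shows that $u(t)-u_0\in\im\partial$. Hence $u(t)=a-2\partial k(t)$ with a unique $k(t)\in\cF$ such that
\[\int_Xk(t)\,d\mu=\int_Xf\,d\mu+\frac14\int_0^t\|u(s)\|^2ds.\]
By (\ref{E:sup}) we have $k\in C([0,+\infty),\cF)\cap C^1((0,+\infty),\cF)$, and $k(0)=f$. Identity (\ref{E:KPZ}) with $q=k_t$ holds for all $\varphi$ of mean zero by (\ref{E:weak}), and for $\varphi=\one$ by the normalization. So $w=e^k$ solves (\ref{E:heat}), and $w(t)=T_t^ae^f$ by Lemma \ref{L:comparison}. This proves uniqueness and (\ref{E:formula}).

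Let $\Lambda=\Lambda(M)$. For $0<t\leq1/\Lambda$, Lemma \ref{L:short} and (\ref{E:small}) yield
\[\|S_ta-S_tb\|\leq\|a-b\|+4\|\partial w^a-\partial w^b\|+8C_0M\|w^a-w^b\|_{\sup}\leq C\|a-b\|.\]
This is (\ref{E:Lip}), and with $b=0$ it gives $\|S_ta\|\leq CM$. For $t\geq1/\Lambda$ we have $\|S_ta\|^2\leq4\Lambda$ by (\ref{E:energy}) and Lemma \ref{L:short} (iii). Since $\omega\leq1$, we arrive at (\ref{E:apriori}).
\end{proof}

\subsection{Stationary fields and continuous dependence}
By uniqueness $S_{t+s}=S_tS_s$. We call a field \emph{stationary} if it is fixed by all $S_t$.

\begin{theorem}\label{T:stationary}
For each $\eta\in\ker\partial^\ast$ there is exactly one stationary field $\overline u_\eta$ in $\eta+\im\partial$. If $u_0,\widetilde u_0\in\cH$ have norm at most $M$ and $\eta_0,\widetilde\eta_0$ are their projections to $\ker\partial^\ast$, then for all $t\geq0$,
\begin{align}
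\|S_tu_0-S_t\widetilde u_0\|&\leq C\big(e^{-ct}\|u_0-\widetilde u_0\|+\|\eta_0-\widetilde\eta_0\|\big),\label{E:stability}\\
\|S_tu_0-\overline u_{\eta_0}\|&\leq Ce^{-ct}.\label{E:attract}
\end{align}
The constants depend only on $M$, an upper bound for $D$ and a positive function bounding $\omega$ from below.
\end{theorem}

\begin{proof}
Assume first that $\eta_0=\widetilde\eta_0$. We write $a:=u_0$ and $\widetilde u_0=a-2\partial f$, where $f$ has a zero, so that $\|f\|_{\sup}\leq C\|u_0-\widetilde u_0\|\leq C$. Fix $t>0$ and let
\[w(s):=T_s^a\one,\qquad\widetilde w(s):=T_s^ae^f,\qquad w^\ast(s):=T_{t-s}^{-a}\one.\]
By Lemma \ref{L:comparison} we have $\widetilde w\asymp w$. Since $(g,w^\ast_s)=Q_a(g,w^\ast)$ for all $g\in\cF$, the products $(w,w^\ast)$ and $(\widetilde w,w^\ast)$ do not depend on $s\in[0,t]$. By (\ref{E:formula}) and (\ref{E:apriori}) the energies of $\log w$ and $\log w^\ast$ are at most $C$, and hence so are their oscillations. The probability density $\varrho:=ww^\ast/(w,w^\ast)$ therefore satisfies $\varrho\asymp1$.

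Set $g:=\widetilde w/w-(\widetilde w,w^\ast)/(w,w^\ast)$. Then $gw$ solves (\ref{E:heat}). For $s\leq t$ we have $\int g\varrho\,d\mu=0$, so that $\|g\|_{\sup}^2\leq D\cE(g)$. With $\alpha:=\partial w-\frac12wa$ and $\alpha^\ast:=\partial w^\ast+\frac12w^\ast a$ we compute
\begin{align*}
\frac d{ds}\int_Xg^2ww^\ast d\mu&=-2Q_a(gw,gw^\ast)+Q_a(w,g^2w^\ast)+Q_a(g^2w,w^\ast)\\
&=-2\langle g\alpha+w\partial g,\,g\alpha^\ast+w^\ast\partial g\rangle+\langle\alpha,\,g^2\alpha^\ast+2gw^\ast\partial g\rangle\\
&\qquad+\langle g^2\alpha+2gw\partial g,\,\alpha^\ast\rangle\\
&=-2\langle ww^\ast\partial g,\partial g\rangle.
\end{align*}
Thus $I(s):=\int g^2\varrho\,d\mu$ satisfies $I'\leq-cI$ and $I(0)\leq D\cE(e^f)$, and we obtain
\[\|g(t)\|_{L^2}\leq Ce^{-ct}\|u_0-\widetilde u_0\|.\]
Let $\tau:=1/\Lambda(M)$ and $W:=\max w(t)$. By (\ref{E:contour}) we have $\|(gw)(t+\tau)\|_{1/\tau}\leq CW\|g(t)\|_{L^2}$, and by Lemma \ref{L:short} (i) we have $w(t+\tau)\geq\frac12\min w(t)\geq cW$. At time $t+\tau$ we can therefore estimate
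\[\|S_{t+\tau}u_0-S_{t+\tau}\widetilde u_0\|=2\big\|\widetilde w^{-1}\big(\partial(gw)-gw\,\partial\log w\big)\big\|\leq C\|g(t)\|_{L^2}.\]
Times in $[0,\tau]$ are covered by (\ref{E:Lip}). This proves (\ref{E:stability}) if $\eta_0=\widetilde\eta_0$.

In general let $\xi:=\eta_0-\widetilde\eta_0$ and $d(t):=\|S_tu_0-S_t\widetilde u_0\|$. By (\ref{E:apriori}) the fields $S_tu_0$, $S_t\widetilde u_0+\xi$ and $S_t\widetilde u_0$ stay in a fixed ball, and the first two differ by a gradient of norm at most $d(t)$. By the first part there is a time $t_1$ such that $S_{t_1}$ at least halves the distance of any two fields in this ball that differ by a gradient. By (\ref{E:apriori}) and an iteration of (\ref{E:Lip}) the maps $S_s$, $s\leq t_1$, are uniformly Lipschitz on the ball. Hence $d(t+t_1)\leq\frac12d(t)+C\|\xi\|$, and (\ref{E:stability}) follows.

Applying (\ref{E:stability}) to $u_0$ and $S_su_0$ gives $\|S_{t+s}u_0-S_tu_0\|\leq Ce^{-ct}$ for all $s\geq0$. So $S_tu_0$ has a limit in $\eta_0+\im\partial$, and (\ref{E:attract}) holds. The limit is stationary because each $S_t$ is continuous, and by (\ref{E:stability}) its class contains no other stationary field.
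\end{proof}

\section{Optimal bounds on the Sierpinski gasket}\label{S:SG}

\subsection{Preliminaries on the Sierpinski gasket}
Let $X=K$ be the Sierpinski gasket with its standard resistance form, and let $r:=3/5$. We use the following standard facts, \cite{Ki01,Str06}. For a word $\sigma$ of length $n$ let $K_\sigma$ be the corresponding $n$-cell and $K_\sigma^\ast$ the union of the at most four $n$-cells that meet it. Disjoint $n$-cells have Euclidean distance at least $c2^{-n}$, and any $x,y\in K$ are joined by a chain of at most $C(1+2^n|x-y|)$ cells of level $n$. Energy measures have no atoms, and
\begin{equation}\label{E:cell}
|f(x)-f(y)|^2\leq Cr^n\nu_f(K_\sigma),\quad x,y\in K_\sigma.
\end{equation}
Let $V_n$ be the set of vertices of the $n$-cells, $PH_n$ the space of $n$-piecewise harmonic functions and $H_nf\in PH_n$ the interpolation of $f|_{V_n}$. Then
\begin{equation}\label{E:orth}
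\langle\one_{K_\sigma}\partial h,\partial(f-H_nf)\rangle=0,\quad h\in PH_n,\ f\in\cF.
\end{equation}
The function $\chi_\sigma\in PH_n$ that equals one on $V_n\cap K_\sigma$ and zero on the rest of $V_n$ satisfies
\begin{equation}\label{E:cutoff}
\one_{K_\sigma}\leq\chi_\sigma\leq\one_{K_\sigma^\ast},\qquad\cE(\chi_\sigma)\leq C_1r^{-n}.
\end{equation}

\subsection{General volume measures}
Estimate (\ref{E:apriori}) is optimal for every measure on the gasket, and stationary fields suffice to see this.

\begin{theorem}\label{T:allmeasures}
There are constants $c$ and $C$ such that for every Borel probability measure $\mu$ on $K$ with full support and every $M>0$,
\[\frac{cM^2}{\omega(CM^{-2})}\leq\sup_{\eta\in\ker\partial^\ast,\ \|\eta\|\leq M}\|\overline u_\eta\|^2\leq\sup_{\|u_0\|\leq M}\ \sup_{t\geq0}\|S_tu_0\|^2\leq\frac{CM^2}{\omega(cM^{-2})}.\]
\end{theorem}

\begin{proof}
By (\ref{E:apriori}) and (\ref{E:attract}) only the first inequality needs a proof. Let $|\sigma|=n$. The fields $\sum_{i=0}^2\one_{K_{\sigma i}}\partial h_i$ with $h_i\in PH_{n+1}$ form a space of dimension six, in which the fields $\one_{K_\sigma}\partial h$ with $h\in PH_{n+1}$ form a subspace of dimension five. Let $\eta$ be an element of norm $M$ orthogonal to this subspace. By (\ref{E:orth}) we have $\eta\in\ker\partial^\ast$. Since $\chi_\sigma\eta=\eta$,
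\[M^2=\langle\eta,\overline u_\eta\rangle\leq M\|\chi_\sigma\overline u_\eta\|.\]
For a stationary solution $\partial q=0$, so that $q=\frac14\|\overline u_\eta\|^2$ by the identity in (\ref{E:energy}). The inequality in (\ref{E:energy}) now gives
\[M^2\leq2\|\overline u_\eta\|^2\mu(K_\sigma^\ast)+16C_1r^{-n}.\]
If $M^2\geq32C_1$, choose $n$ maximal with $32C_1r^{-n}\leq M^2$. Then $\|\overline u_\eta\|^2\geq M^2/(4\mu(K_\sigma^\ast))$. By (\ref{E:cell}), $K_\sigma^\ast$ lies in the resistance ball of radius $CM^{-2}$ around any point of $K_\sigma$. As $\sigma$ is an arbitrary word of length $n$, the claim follows. If $M^2<32C_1$, then $\omega(CM^{-2})=1$ for a suitable $C$, and it suffices to note that $\|\overline u_\eta\|\geq\|\eta\|$.
\end{proof}

\subsection{Hausdorff measure}\label{SS:Hausdorff}
Now let $\mu$ be the normalized Hausdorff measure on $K$. We write
\[d_f:=\frac{\log3}{\log2},\qquad d_w:=\frac{\log5}{\log2},\qquad\gamma:=\frac{d_w}{d_w-1},\qquad\kappa:=\frac{\log5}{\log(5/3)}.\]
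Note that $\frac32<\gamma<2<d_w$ and that $\omega(\rho)\asymp\min\{1,\rho^{\kappa-1}\}$. With $\ell:=t^{1/d_w}$ and
\[\Psi_c(t,x,y):=\ell^{-d_f}\exp\big(-c(|x-y|/\ell)^\gamma\big),\]
the kernel of $P_t$ obeys the sub-Gaussian estimates
\begin{equation}\label{E:HK}
c\,\Psi_C(t,x,y)\leq p_t(x,y)\leq C\,\Psi_c(t,x,y),\quad0<t\leq1,\ x,y\in K,
\end{equation}
see \cite{BP88} and, for the compact gasket, \cite[Section 8]{Ba98}.

\begin{theorem}\label{T:sharp}
For $A,B\geq0$ let $\mathcal{N}(A,B)$ be the supremum of $\|S_t(\partial h_0+\eta_0)\|$ over all $t\geq0$, $h_0\in\cF$ and $\eta_0\in\ker\partial^\ast$ with $\|\partial h_0\|\leq A$ and $\|\eta_0\|\leq B$. Then
\[\mathcal{N}(A,B)\asymp A+A^{d_w/2}+B+B^\kappa.\]
Moreover, every nonzero $u_0\in\im\partial$ satisfies $\sup_{t\geq0}\|S_t(\lambda u_0)\|\asymp\lambda^{d_w/2}$ as $\lambda\to+\infty$, with constants depending on $u_0$.
\end{theorem}

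\begin{remark}
If a viscosity $\varepsilon>0$ is placed in front of the Laplacian in (\ref{E:Burgers}), the solution becomes $u^\varepsilon(t)=\varepsilon S_{\varepsilon t}(u_0/\varepsilon)$. For every nonzero gradient $u_0$ we obtain $\sup_t\|u^\varepsilon(t)\|\asymp\varepsilon^{1-d_w/2}$ as $\varepsilon\to0$. So no bound in $\cH$ can be uniform in the viscosity.
\end{remark}

For the upper bound we need two linear estimates, which are proved in the appendix. In both we assume that
\begin{equation}\label{E:standing}
B\geq1,\qquad\|a\|\leq B,\qquad\Lambda:=C_2B^{2\kappa},
\end{equation}
where the constant $C_2\geq1$ is so large that $\Lambda\geq\Lambda(2B)$. No constant depends on $a$ or $B$.

\begin{lemma}\label{L:kernel}
For $t>0$ the operator $T_t^a$ has a strictly positive continuous kernel $p^a_t$, smooth in $t$. For $t\leq1/\Lambda$ the probability densities $k_t(x,y):=p_t^a(x,y)/T_t^a\one(x)$ satisfy
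\[k_t\geq c\,\Psi_C\qquad\text{and}\qquad k_t+t|\partial_tk_t|\leq C\,\Psi_c.\]
\end{lemma}

\begin{proposition}\label{P:Hamilton}
Let $t>0$ and $x\in K$.
\begin{enumerate}
\item[(i)] For bounded Borel $f$ we have $t\,|\partial_t\log T_t^ae^f(x)|\leq C(1+\Lambda t+\osc f)$.
\item[(ii)] For $f\in\cF$ we have $t\,\partial_t\log T_t^ae^f(x)\leq C\big(1+\Lambda t+\log P_t(e^{4|f-f(x)|})(x)\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
\emph{Lower bounds.} Theorem \ref{T:allmeasures} gives $\mathcal{N}(0,B)\geq c(B+B^\kappa)$, and clearly $\mathcal{N}(A,0)\geq A$. Let $u_0=-2\partial f\neq0$ and define $\theta>0$ by $4\theta=\max f-\int f\,d\mu$. We integrate the lower bound in (\ref{E:HK}) over the set $\{f>\max f-\theta\}$ and obtain, with a constant $C_f$ depending on $f$,
\[\log P_te^{\lambda f}\geq\lambda(\max f-\theta)-Ct^{-1/(d_w-1)}-C_f,\quad t\leq1.\]
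For large $\lambda$ choose $t$ such that $Ct^{-1/(d_w-1)}=\lambda\theta$. By (\ref{E:energy}),
\[\frac14\int_0^t\|S_s(\lambda u_0)\|^2ds=\int_K(\log P_te^{\lambda f}-\lambda f)\,d\mu\geq2\lambda\theta-C_f\geq\lambda\theta.\]
Since $t\asymp(\lambda\theta)^{1-d_w}$, we get $\sup_s\|S_s(\lambda u_0)\|^2\geq c(\lambda\theta)^{d_w}$. This proves all lower bounds.

\emph{Upper bounds.} For $A+B\leq1$ we can use (\ref{E:apriori}). Otherwise we may replace $B$ by $\max\{B,1\}$. We set $a:=\eta_0$, $f:=-h_0/2$ and $q:=\partial_t\log T_t^ae^f$. In view of (\ref{E:formula}), (\ref{E:energy}) and $\osc f\leq CA$, it suffices to prove that
\begin{equation}\label{E:goal}
\int_Kq(t)\,d\mu\leq C(\Lambda+\Theta),\quad\text{where}\quad\Theta:=(1+\osc f)^{d_w-2}\cE(f).
\end{equation}
For $t\geq1$ this follows from Proposition \ref{P:Hamilton} (i), because $\osc f\leq C(1+\cE(f))$.

Let $t\leq1$. For $j\geq0$ set $o_j(x):=\sup\{|f(y)-f(x)|:|y-x|\leq2^j\ell\}$. There is a level $n$ with $2^{-n}\leq C2^j\ell$ such that the Euclidean ball of radius $2^j\ell$ around any point of an $n$-cell $K_\sigma$ lies in $K_\sigma^\ast$. By (\ref{E:cell}) we have $o_j^2\leq Cr^n\nu_f(K_\sigma^\ast)$ on $K_\sigma$, and summation over the cells gives
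\begin{equation}\label{E:oj}
\int_Ko_j^2\,d\mu\leq C5^{-n}\cE(f)\leq C5^jt\,\cE(f).
\end{equation}
With a small constant $c_0>0$ we define
\[U:=\sup_{j\geq0}(4o_j-c_02^{j\gamma})^+\qquad\text{and}\qquad Y:=\Big(\sum_{j\geq0}8^{-j}o_j^2\Big)^{1/2}.\]
The $j$-th term in $U$ is at most $4o_j^2/(c_02^{j\gamma})$, and it vanishes unless $c_02^{j\gamma}\leq4\osc f$. Since $5^j2^{-j\gamma}=(2^{j\gamma})^{d_w-2}$ and $d_w>2$, summing the geometric series that arise from (\ref{E:oj}) yields
\begin{equation}\label{E:UY}
\int_K(U+Y^2)\,d\mu\leq Ct\,\Theta.
\end{equation}
Fix $x$ and let $F:=f-f(x)$. Using the least $j$ with $|x-y|\leq2^j\ell$ we find
\begin{equation}\label{E:F}
4|F(y)|\leq U(x)+c_0\Big(1+\frac{2|x-y|}\ell\Big)^\gamma,\qquad|F(y)|\leq Y(x)\Big(1+\frac{2|x-y|}\ell\Big)^{3/2}.
\end{equation}
If $c_0$ is small enough, the first inequality and (\ref{E:HK}) give $\log P_te^{4|F|}(x)\leq C+U(x)$. By Proposition \ref{P:Hamilton} (ii) therefore
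\begin{equation}\label{E:rough}
tq\leq C(1+\Lambda t+U).
\end{equation}
Together with (\ref{E:UY}) this proves (\ref{E:goal}) for $1/\Lambda\leq t\leq1$.

For $t\leq1/\Lambda$ the constant term in (\ref{E:rough}) is too large, and we first subtract the linearization of $q$ in $f$. Let
\[q_0:=\partial_t\log T_t^a\one,\qquad q_1(x):=\frac d{d\varepsilon}\Big|_{\varepsilon=0}\partial_t\log T_t^ae^{\varepsilon f}(x)=\int_K\partial_tk_t(x,\cdot)F\,d\mu,\]
where we have used that $\int\partial_tk_t(x,\cdot)\,d\mu=0$. Lemma \ref{L:short} (i) gives $t|q_0|\leq1$, and Lemma \ref{L:kernel} and (\ref{E:F}) give $t|q_1|\leq CY$. We claim that
\begin{equation}\label{E:fine}
t(q-q_0-q_1)\leq C(U+Y^2).
\end{equation}
Where $Y>1$, this is immediate from (\ref{E:rough}). Suppose $Y(x)\leq1$. Since $\frac32<\gamma$, Lemma \ref{L:kernel} and (\ref{E:F}) imply
\[c\leq\int_Kk_t(x,\cdot)e^Fd\mu=1+O(Y(x)),\qquad t\int_K\partial_tk_t(x,\cdot)e^Fd\mu=tq_1(x)+O(Y(x)^2).\]
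The second expression divided by the first is $t(q-q_0)(x)$, so (\ref{E:fine}) holds in this case too. Finally, by (\ref{E:energy}) and by (\ref{E:Lip}) with $M=2B$,
\[\int_Kq_0\,d\mu=\frac14\|S_ta\|^2\leq CB^2,\qquad\int_Kq_1\,d\mu=\frac14\frac d{d\varepsilon}\Big|_{\varepsilon=0}\|S_t(a-2\varepsilon\partial f)\|^2\leq CB\,\cE(f)^{1/2}.\]
As $B^2\leq\Lambda$, estimate (\ref{E:goal}) now follows from (\ref{E:UY}) and (\ref{E:fine}).
\end{proof}

\section{Metric graph approximation for arbitrary solutions}\label{S:approx}

Let $X=K$ be a connected p.c.f.\ self-similar set with a regular harmonic structure, \cite[Chapter 3]{Ki01}, and let $\mu$ be any Borel probability measure on $K$ with full support. The energy is the increasing limit, as $m\to\infty$, of
\[\sum_{|\sigma|=m}r_\sigma^{-1}\sum_{\{p,p'\}\subset V_0}c_{pp'}\big(f(F_\sigma p)-f(F_\sigma p')\big)^2,\]
where $F_\sigma$ maps $K$ onto $K_\sigma$, $c_{pp'}\geq0$, and $r_\sigma$ is a product of $m$ weights $r_i\in(0,1)$. We use $V_m$, $PH_m$ and $H_m$ as before. Again energy measures have no atoms and (\ref{E:orth}) holds, and $\cE(f-H_mf)\to0$ for all $f\in\cF$.

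Let $\Gamma_m$ be the metric graph with vertex set $V_m$ that has an edge of length $r_\sigma/c_{pp'}$ between $F_\sigma p$ and $F_\sigma p'$ whenever $|\sigma|=m$ and $c_{pp'}>0$. The edges belonging to $\sigma$ form a subgraph $\Gamma_\sigma$, and the maximal edge length $\varepsilon_m$ tends to zero. We endow $\Gamma_m$ with the form $\cE_m(f):=\int(f')^2ds$, whose domain $\cF_m$ consists of the continuous functions of finite energy. Then $\cH_m=L^2(\Gamma_m,ds)$ and $\partial f=f'$. Up to an edge-wise rescaling this is the setup of \cite{HM}. The forms $\cE_m$ and $\cE$ have the same trace on $V_m$, so their resistance metrics agree there.

For $f\in C(K)$ let $j_mf$ be the edge-wise linear interpolation of $f|_{V_m}$. We allow any Borel probability measures $\mu_m$ on $\Gamma_m$ with full support such that
\begin{equation}\label{E:measures}
\lim_{m\to\infty}\int_{\Gamma_m}j_mf\,d\mu_m=\int_Kf\,d\mu,\quad f\in C(K).
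\end{equation}
The measures in \cite[Section 4]{HM} have this property, since they are obtained from $\mu$ by partitions of unity with shrinking supports.

\subsection{Identification of vector fields}
Following \cite{IRT12} we consider the spaces
\[\cH^{(m)}:=\Big\{\sum_{|\sigma|=m}\one_{K_\sigma}\partial h_\sigma:\ h_\sigma\in PH_m\Big\}\subset\cH.\]
They increase with $m$. Their union is dense, because $g\partial f$ is the limit of $\sum_{|\sigma|=m}g(x_\sigma)\one_{K_\sigma}\partial H_mf$ for any choice of points $x_\sigma\in K_\sigma$. The map
\[\sum_{|\sigma|=m}\one_{K_\sigma}\partial h_\sigma\mapsto\sum_{|\sigma|=m}\one_{\Gamma_\sigma}\partial j_mh_\sigma\]
is an isometry from $\cH^{(m)}$ into $\cH_m$. Let $\pi_m:\cH\to\cH_m$ be the orthogonal projection onto $\cH^{(m)}$ followed by this isometry. Then $\pi_m^\ast\pi_mv\to v$ for all $v\in\cH$, and
\begin{equation}\label{E:pi}
\pi_m\partial f=\partial j_mf,\quad f\in\cF,\qquad\pi_m^\ast\partial g=\partial H_mg,\quad g\in\cF_m.
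\end{equation}
The first identity follows from (\ref{E:orth}). For the second note that $\partial(g-j_mH_mg)$ is orthogonal to all edge-wise constant fields. So on gradients $\pi_m^\ast$ is the map $\Phi_m\circ H_{\Gamma_m}$ of \cite{HM}.

In the spirit of \cite{KS03} we write $v_m\to v$ if $v_m\in\cH_m$, $v\in\cH$ and $\|v_m-\pi_mv\|\to0$. Scalar products of such sequences converge. For $f_m\in C(\Gamma_m)$ and $f\in C(K)$ we say that $f_m\to f$ \emph{uniformly} if $\|f_m-j_mf\|_{\sup}\to0$. By uniform continuity this notion is compatible with products and with compositions with continuous functions, and by (\ref{E:measures}) it implies $\int f_m\,d\mu_m\to\int f\,d\mu$.

\begin{lemma}\label{L:identify}\mbox{}
\begin{enumerate}
\item[(i)] The resistance diameters of the $\Gamma_m$ are bounded, and their volume functions $\omega_m$ satisfy $\inf_m\omega_m(\rho)>0$ for all $\rho>0$.
\item[(ii)] If $f_m\to f$ uniformly and $v_m\to v$, then $f_mv_m\to fv$.
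\item[(iii)] Let $a_m\to a$, and let $g_m\in\cF_m$ be such that $\cE_m(g_m)+\|g_m\|^2_{L^2(\mu_m)}$ is bounded. Then along a subsequence $g_m$ converges uniformly to some $g\in\cF$, and $Q_{a_m}(j_mf,g_m)\to Q_a(f,g)$ for all $f\in\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
The diameter of $\Gamma_m$ is at most $D+2\varepsilon_m$. Cover $K$ by finitely many balls of radius $\rho/8$, and for each choose a nonzero continuous function $0\leq f_i\leq1$ supported in it. Once $\varepsilon_m<\rho/4$, every ball of radius $\rho$ in $\Gamma_m$ contains the support of some $j_mf_i$. Now (i) follows from (\ref{E:measures}).

In (ii) we may assume, by boundedness and density, that $f_m=j_mf$, $v_m=\pi_mv$ and $v\in\cH^{(n)}$ for some $n$. For $m\geq n$ the operator $\pi_m$ maps $\sum_{|\sigma|=m}f(x_\sigma)\one_{K_\sigma}v$ to $\sum_{|\sigma|=m}f(x_\sigma)\one_{\Gamma_\sigma}\pi_mv$. Consequently
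\[\|\pi_m(fv)-(j_mf)\pi_mv\|\leq2\|v\|\max_{|\sigma|=m}\osc(f|_{K_\sigma})\to0.\]

In (iii) the functions $H_mg_m$ are bounded in $\cF$, by (i) and (\ref{E:sup}). By the Arzel\`a-Ascoli theorem a subsequence converges to some $g$ both uniformly and weakly in $\cF$. Since $|g_m-j_mH_mg_m|^2\leq\varepsilon_m\cE_m(g_m)$, we have $g_m\to g$ uniformly. By (\ref{E:pi}), $\langle v_m,\partial g_m\rangle\to\langle v,\partial g\rangle$ whenever $v_m\to v$. It remains to note that, by (ii), $\partial j_mf-\frac12(j_mf)a_m\to\partial f-\frac12fa$ and $g_ma_m\to ga$.
\end{proof}

\subsection{Approximation of solutions to the Burgers equation}

\begin{theorem}\label{T:approx}
Let $u_0\in\cH$ and $u_{0,m}\in\cH_m$ be such that $u_{0,m}\to u_0$, for instance $u_{0,m}=\pi_mu_0$. Let $u$ and $u_m$ be the corresponding solutions to (\ref{E:Burgers}) on $K$ and on $\Gamma_m$. Then
\begin{equation}\label{E:strong}
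\lim_{m\to\infty}\ \sup_{t\geq0}\Big(\|u_m(t)-\pi_mu(t)\|_{\cH_m}+\|\pi_m^\ast u_m(t)-u(t)\|_{\cH}\Big)=0.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{L:identify} (i) the estimates of Section \ref{S:general} hold uniformly in $m$. Let $M$ bound all norms $\|u_m(t)\|$ and $\|u(t)\|$, and let $\Lambda$ be at least $\Lambda(M)$ for each of the spaces. We write $a_m:=u_{0,m}$ and $a:=u_0$ and first show that
\begin{equation}\label{E:claim}
u_m(t_m)\to u(t)\quad\text{whenever}\quad t_m\in(0,1/\Lambda],\ t_m\to t.
\end{equation}
Fix $\zeta\in\cC$ and let $z_m:=\zeta/t_m$ and $y_m:=y^{a_m}(z_m)$, in the notation of the proof of Lemma \ref{L:short}. If $t>0$, let $z:=\zeta/t$, $y:=y^a(z)$ and $e_m:=y_m-j_my$. By (\ref{E:coercive}) and the equation for $y_m$,
\[\tfrac14\|e_m\|_\Lambda^2\leq\big|z_m(j_my,e_m)+Q_{a_m}(\one+j_my,e_m)\big|.\]
By Lemma \ref{L:identify} (iii) each subsequence has a further subsequence along which the right hand side tends to $|z(y,e)+Q_a(\one+y,e)|$ with some $e\in\cF$. This is zero by the equation for $y$. Hence $\|e_m\|_\Lambda\to0$. If $t=0$, then $\|y_m\|_{L^2(\mu_m)}\leq4M|z_m|^{-1/2}\to0$, so every uniform limit point of $(y_m)_m$ is zero. The same lemma gives $\frac14\|y_m\|_\Lambda^2\leq|Q_{a_m}(\one,y_m)|\to0$.

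These norms are bounded uniformly in $\zeta$ and $m$. In both cases dominated convergence in (\ref{E:wrep}) therefore yields $\|w^{a_m}(t_m)-j_mw^a(t)\|_\Lambda\to0$. By (\ref{E:small}) and (\ref{E:pi}) this means that $w^{a_m}(t_m)\to w^a(t)$ uniformly and $\partial w^{a_m}(t_m)\to\partial w^a(t)$. Since all these functions are at least $\frac12$, claim (\ref{E:claim}) follows from (\ref{E:formula}) and Lemma \ref{L:identify} (ii).

As $u$ is continuous, (\ref{E:claim}) shows that the first norm in (\ref{E:strong}) tends to zero uniformly on $[0,1/\Lambda]$. Restarting at the times $1/\Lambda,2/\Lambda,\dots$ we get the same on every interval $[0,t_1]$. For $t\geq t_1$ estimate (\ref{E:attract}) gives
\[\|u_m(t)-u_m(t_1)\|+\|u(t)-u(t_1)\|\leq Ce^{-ct_1}\]
with constants independent of $m$, so the convergence is uniform on $[0,+\infty)$. The second norm in (\ref{E:strong}) exceeds the first by at most $\|\pi_m^\ast\pi_mu(t)-u(t)\|$. This tends to zero uniformly in $t$, because by (\ref{E:attract}) the orbit of $u$ is relatively compact.
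\end{proof}

In \cite[Theorem 4.2]{HM} the heat equations on $\Gamma_m$ are started from edge-wise constant local averages of $e^{-h_0/2}$, which in general do not have finite energy. The next statement covers this choice.

\begin{corollary}
Let $u_0=\partial h_0$ and $w_0:=e^{-h_0/2}$, and let $w_{0,m}$ be bounded Borel functions on $\Gamma_m$ with $w_{0,m}\geq c$ and $\|w_{0,m}-j_mw_0\|_{L^2(\mu_m)}\to0$. Then for any $t_0>0$ the fields $u_m(t):=-2\partial\log P_tw_{0,m}$ satisfy (\ref{E:strong}) with the supremum taken over $t\geq t_0$.
\end{corollary}

\begin{proof}
We may assume that $t_0$ is small. By Lemma \ref{L:identify} (ii) we have $-2\partial\log j_mw_0\to u_0$, hence $-2\partial\log P_{t_0}j_mw_0\to u(t_0)$ by Theorem \ref{T:approx}. By (\ref{E:contour}) and (\ref{E:small}) the energy and the supremum norm of $P_{t_0}(w_{0,m}-j_mw_0)$ tend to zero. It follows that $u_m(t_0)\to u(t_0)$, and we apply Theorem \ref{T:approx} from time $t_0$ on.
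\end{proof}

\appendix
\section{Estimates for twisted heat kernels}

We work in the setting of Subsection \ref{SS:Hausdorff} and assume (\ref{E:standing}).

\subsection{Basic estimates}
The choice $\rho=t^{1/\kappa}$ in (\ref{E:sup}) gives
\begin{equation}\label{E:Nash}
\|g\|_{\sup}^2\leq Ct^{1/\kappa}\|g\|_{1/t}^2,\quad0<t\leq1.
\end{equation}
We also use a H\"older inequality: for $b,b'\in\cH$ and strictly positive $g,g'\in\cF$,
\begin{equation}\label{E:Holder}
\big(T_t^{(b+b')/2}\sqrt{gg'}\big)^2\leq T_t^bg\cdot T_t^{b'}g'.
\end{equation}
To see this, let $\widehat w:=(T_t^bg\cdot T_t^{b'}g')^{1/2}$. The quantities (\ref{E:CH}) for $\widehat w$ and the field $(b+b')/2$ are the arithmetic means of those for $T_t^bg$ and $T_t^{b'}g'$. For $\varphi\geq0$ the right hand side of (\ref{E:KPZ}) is convex in $u$. So (\ref{E:transform}) is nonnegative for $\widehat w$, and Lemma \ref{L:comparison} yields (\ref{E:Holder}).

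\begin{proof}[Proof of Lemma \ref{L:kernel}]
Let $\|b\|\leq2B$, $t\leq1/\Lambda$ and $z\in t^{-1}\Sigma$. The resolvent $(z-\cL_b)^{-1}$ has the kernel $G_z$, where $G_z(\cdot,y)$ solves (\ref{E:LM}) for the field $b$ and $l(g)=\overline{g(y)}$. This kernel is continuous, because point evaluations depend continuously on the point in the dual norm of $\cF$. Two applications of (\ref{E:Nash}) give $|G_z|\leq Ct^{1/\kappa}$. By (\ref{E:contour}) and the corresponding formulas for the time derivatives, $T_t^b$ has a continuous kernel $p_t^b\geq0$, smooth in $t$, and
\begin{equation}\label{E:ondiag}
t^j|\partial_t^jp_t^b|\leq Ct^{1/\kappa-1}=C\ell^{-d_f},\quad j=0,1,2.
\end{equation}
For $g=g'$ inequality (\ref{E:Holder}) says that $2T_t^{(b+b')/2}g\leq sT_t^bg+s^{-1}T_t^{b'}g$ for all $s>0$. In this linear form it passes to the kernels, and we obtain
\[(p_t^a)^2\leq p_t\,p_t^{2a}\qquad\text{and}\qquad p_t^2\leq p_t^a\,p_t^{-a}.\]
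With (\ref{E:HK}) and (\ref{E:ondiag}) this shows $c\Psi_C\leq p_t^a\leq C\Psi_c$. For $0<\theta\leq\frac12$, Taylor's formula on $[t-\theta t,t]$ now gives
\[t|\partial_tp_t^a|\leq C(\theta^{-1}\Psi_c+\theta\ell^{-d_f}),\]
and with $\theta=\frac12(\ell^{d_f}\Psi_c)^{1/2}$ we get $t|\partial_tp_t^a|\leq C\Psi_{c/2}$. By Lemma \ref{L:short} (i) these bounds carry over to $k_t$. The qualitative statements extend to all $t>0$ by the semigroup property.
\end{proof}

\subsection{An estimate of Hamilton type}
We abbreviate $T_t:=T_t^a$.

\begin{proof}[Proof of Proposition \ref{P:Hamilton} (i)]
We may assume that $0\leq f\leq L:=\osc f$. Let $w(t):=T_te^f$, let $u$ and $q$ be as in (\ref{E:CH}), and set $N(t):=\|q(t)\|_{\sup}$. By Lemma \ref{L:comparison}, applied to $N(s)w\pm w_t$ from time $s$ on, $N$ is nonincreasing. By Lemma \ref{L:kernel} we have $tN(t)\leq Ce^L$ for $t\leq1/\Lambda$. Hence for fixed $t_1>0$ the number $N^\ast:=\sup_{t\leq t_1}tN(t)$ is finite, and we have to show that $N^\ast\leq C(1+\Lambda t_1+L)$.

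Choose $t\leq t_1$ with $tN(t)\geq N^\ast/2$, and let $\varepsilon\in(0,1)$ be a small constant, to be fixed below. If $N(t)\leq\Lambda/\varepsilon$ or $tN(t)\leq2$, we are done. Otherwise $\tau:=1/N(t)$ satisfies
\[\Lambda\tau\leq\varepsilon,\qquad\tau\leq t/2,\qquad N(s)\leq4/\tau\quad\text{for }s\in[t/2,t].\]

We first control $w$ in space. Let $5^{-n}\leq\tau<5^{1-n}$, $|\sigma|=n$ and $s\in[t/2,t]$. By (\ref{E:energy}) and (\ref{E:cutoff}) we have $\|\chi_\sigma u(s)\|^2\leq Cr^{-n}$. Also $\|a\|^2\leq\Lambda^{1/\kappa}\leq\tau^{-1/\kappa}\leq r^{-n}$. Hence $\nu_{\log w(s)}(K_\sigma)\leq Cr^{-n}$, and by (\ref{E:cell}) the oscillation of $\log w(s)$ on each $n$-cell is at most $C$. Along chains of cells this gives
\begin{equation}\label{E:logLip}
|\log w(s,x)-\log w(s,y)|\leq C\big(1+\tau^{-1/d_w}|x-y|\big).
\end{equation}

Next we bound $w_t$ by an entropy increment. Fix $s\in[t/2,t-\tau]$ and $x\in K$, let $\EE$ be the expectation with respect to $k_\tau(x,\cdot)\mu$, and set $Z:=w(s)/\EE w(s)$. Then
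\[\tau q(s+\tau,x)=\tau\partial_\tau\log T_\tau\one(x)+\int_K\tau\partial_\tau k_\tau(x,y)(Z(y)-1)\,\mu(dy).\]
By (\ref{E:logLip}) and Lemma \ref{L:kernel} we have $\EE w(s)\geq c\,w(s,x)$, hence $Z(y)\leq\exp(C(1+\tau^{-1/d_w}|x-y|))$. Since $\gamma>1$, there is a constant $C_3$ such that the region $|x-y|>C_3\tau^{1/d_w}$ contributes at most $\frac18$ to the absolute value of the integral. On its complement $\tau|\partial_\tau k_\tau|\leq Ck_\tau$. By Pinsker's inequality the complement therefore contributes at most
\[C\,\EE|Z-1|\leq C\big(2\,\EE[Z\log Z]\big)^{1/2}\leq\tfrac18+C_4\,\EE[Z\log Z].\]
So far no constant depends on $\varepsilon$. With $\Phi:=w\log w$ we have, at the point $x$,
\[\EE[Z\log Z]=\frac{T_\tau\Phi(s)-\Phi(s+\tau)}{w(s+\tau)}+\log T_\tau\one.\]
By Lemma \ref{L:short} (i) and (\ref{E:Nash}),
\[|\log T_\tau\one|+\tau|\partial_\tau\log T_\tau\one|\leq CB\tau^{1/(2\kappa)}\leq C\varepsilon^{1/(2\kappa)}.\]
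We can therefore fix $\varepsilon$ so small that, everywhere on $K$,
\begin{equation}\label{E:step}
\tau|w_t(s+\tau)|\leq\tfrac12w(s+\tau)+C_4\big(T_\tau\Phi(s)-\Phi(s+\tau)\big).
\end{equation}

Finally, let $J:=\lfloor t/(2\tau)\rfloor$, so that $N^\ast\leq2t/\tau\leq8J$. For $j=0,\dots,J-1$ we apply $T_{j\tau}$ to (\ref{E:step}) with $s=t-(j+1)\tau$ and use $|w_t(t)|\leq T_{j\tau}|w_t(t-j\tau)|$. The sum over $j$ telescopes, and we obtain
\[J\tau|w_t(t)|\leq\tfrac J2w(t)+C_4\big(T_{J\tau}\Phi(t-J\tau)-\Phi(t)\big).\]
On $(0,t_1]$ we have $-1-\Lambda t_1\leq\log w\leq L+1+\Lambda t_1$ by Lemma \ref{L:short} (iii), so the last bracket is at most $(L+2+2\Lambda t_1)w(t)$. At a point where $|q(t)|=1/\tau$ it follows that $J\leq2C_4(L+2+2\Lambda t_1)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Hamilton} (ii)]
Now let $\mathbb{P}:=k_t(x,\cdot)\mu$, with expectation $\EE$, and let $\psi:=t\,\partial_t\log p_t^a(x,\cdot)$. Part (i) states that
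\[|\EE[\psi g]|\leq C(1+\Lambda t+\osc\log g)\,\EE g\]
whenever $\log g$ is bounded. Suppose the set $E:=\{\psi>s\}$ has probability $\theta>0$. Using this estimate for $g=\one+\theta^{-1}\one_E$ and for $g=\one$, we find
\[s\leq\theta^{-1}\EE[\psi\one_E]\leq C_5\big(1+\Lambda t+\log(1/\theta)\big).\]
So $\mathbb{P}(\psi>s)\leq e^{1+\Lambda t-s/C_5}$, and $\EE e^{\psi/(2C_5)}\leq Ce^{\Lambda t}$.

Let $F:=f-f(x)$ and $Z:=e^F/\EE e^F$. The entropy inequality $\EE[\xi Z]\leq\EE[Z\log Z]+\log\EE e^\xi$ with $\xi=\psi/(2C_5)$, followed by Jensen's inequality, gives
\[t\,\partial_t\log T_te^f(x)=\EE[\psi Z]\leq C\big(1+\Lambda t+\log\EE Z^2\big).\]
By (\ref{E:Holder}) we have
\[(T_te^{2F})^2\leq T_t^{2a}\one\cdot P_te^{4F}\qquad\text{and}\qquad(P_te^{F/2})^2\leq T_te^F\cdot T_t^{-a}\one.\]
With Lemma \ref{L:short} (iii) it follows that, at the point $x$,
\[\log\EE Z^2=\log\frac{T_t\one\cdot T_te^{2F}}{(T_te^F)^2}\leq C(1+\Lambda t)+\tfrac12\log P_te^{4F}-4\log P_te^{F/2}.\]
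By Jensen's inequality $-4\log P_te^{F/2}\leq2P_t|F|\leq\frac12\log P_te^{4|F|}$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An04} N. Anantharaman, \emph{On the zero-temperature or vanishing viscosity limit for certain Markov processes arising from Lagrangian dynamics}, J. Eur. Math. Soc. 6 (2004), 207--276.

\bibitem{Ba98} M.T. Barlow, \emph{Diffusions on fractals}, Lecture Notes in Math. 1690, Springer, Berlin, 1998, 1--121.

\bibitem{BP88} M.T. Barlow, E.A. Perkins, \emph{Brownian motion on the Sierpinski gasket}, Probab. Theory Related Fields 79 (1988), 543--623.

\bibitem{Be20} U. Bessi, \emph{Hamilton-Jacobi in metric spaces with a homological term}, arXiv:2001.11823.

\bibitem{CS03} F. Cipriani, J.-L. Sauvageot, \emph{Derivations as square roots of Dirichlet forms}, J. Funct. Anal. 201 (2003), 78--120.

\bibitem{Ha93} R.S. Hamilton, \emph{A matrix Harnack estimate for the heat equation}, Comm. Anal. Geom. 1 (1993), 113--126.

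\bibitem{HM} M. Hinz, M. Meinert, \emph{On the viscous Burgers equation on metric graphs and fractals}, J. Fractal Geom. 7 (2020), 137--182; arXiv:1712.05472.

\bibitem{HM22} M. Hinz, M. Meinert, \emph{Approximation of partial differential equations on compact resistance spaces}, Calc. Var. Partial Differential Equations 61 (2022), article 19.

\bibitem{HRT13} M. Hinz, M. R\"ockner, A. Teplyaev, \emph{Vector analysis for Dirichlet forms and quasilinear PDE and SPDE on metric measure spaces}, Stochastic Process. Appl. 123 (2013), 4373--4406.

\bibitem{HR16} M. Hinz, L. Rogers, \emph{Magnetic fields on resistance spaces}, J. Fractal Geom. 3 (2016), 75--93.

\bibitem{IRT12} M. Ionescu, L. Rogers, A. Teplyaev, \emph{Derivations and Dirichlet forms on fractals}, J. Funct. Anal. 263 (2012), 2141--2169.

\bibitem{It26} H. Ito, \emph{Discrete approximation of semi-Dirichlet forms with non-symmetric perturbations of resistance forms}, arXiv:2605.27974.

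\bibitem{Ka80} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1980.

\bibitem{KZZ21} K. Khanin, K. Zhang, L. Zhang, \emph{Uniform exponential contraction for viscous Hamilton-Jacobi equations}, arXiv:2104.15036.

\bibitem{Ki01} J. Kigami, \emph{Analysis on Fractals}, Cambridge Univ. Press, Cambridge, 2001.

\bibitem{Ki12} J. Kigami, \emph{Resistance forms, quasisymmetric maps and heat kernel estimates}, Mem. Amer. Math. Soc. 216 (2012), no. 1015.

\bibitem{KS03} K. Kuwae, T. Shioya, \emph{Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry}, Comm. Anal. Geom. 11 (2003), 599--673.

\bibitem{LQ19} X. Liu, Z. Qian, \emph{Parabolic type equations associated with the Dirichlet form on the Sierpinski gasket}, Probab. Theory Related Fields 175 (2019), 1063--1098.

\bibitem{Si91} Ya.G. Sinai, \emph{Two results concerning asymptotic behavior of solutions of the Burgers equation with force}, J. Statist. Phys. 64 (1991), 1--12.

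\bibitem{Str06} R.S. Strichartz, \emph{Differential Equations on Fractals: A Tutorial}, Princeton Univ. Press, Princeton, 2006.

\end{thebibliography}

\end{document}
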